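# Exceptional zeros of anticyclotomic $p$-adic $L$-functions at non-split primes: Heegner cycles and non-vanishing of derivatives

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. The Abel–Jacobi map on a curve as a primitive. 3. Local systems and modular forms on Shimura curves. 4. Heegner cycles and line integrals. 5. Derivatives at exceptional characters. 6. Non-vanishing of the derivatives. 7. Appendix.

## 1. Introduction

Let $f$ be a newform of even weight $k\ge4$ on $\Gamma_0(N)$ and $K$ an imaginary quadratic field. Suppose for the moment that $N=pN^-N^+$, where $pN^-$ is a product of an even number of distinct primes inert in $K$ and the primes dividing $N^+$ split. The anticyclotomic $p$-adic $L$-function of [BDIS] then has an exceptional zero at $k/2$. Iovita and Spieß [IS] proved that its derivative there is the $p$-adic Abel–Jacobi image of a combination of two Heegner cycles. Their theorem does not say whether either side is non-zero. We extend the formula to Hilbert modular forms which are special at a non-split prime, and we prove that the zero is almost always simple.

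Let $F$ be a totally real field and $\mathfrak p$ a prime above $p$. Let $K/F$ be a CM extension in which $\mathfrak p$ is inert or ramified. Consider a Hilbert eigenform of any cohomological weight, level and central character which is special at $\mathfrak p$, and the rigid analytic forms $\omega$ corresponding to it. For each Hecke character $\chi$ of $K$ in the critical range there is a $p$-adic $L$-function $L_p(\omega,\chi,s)$, normalised so that $s=0$ is the point $\chi$. For the *exceptional* $\chi$, singled out by a condition on $\chi_{\mathfrak p}$, there are Heegner cycles $y_\chi,\bar y_\chi$. Let $\rho$ be the $p$-adic Abel–Jacobi map. Theorem 5.2 states that
$$L_p(\omega,\chi,0)=0,\qquad L_p'(\omega,\chi,0)=\rho(y_\chi-\bar y_\chi)(\omega).\tag{1}$$

Both sides vanish unless $\chi$ satisfies the usual local root number conditions. If it does, we call it *admissible*. For $F=\mathbb Q$ our second result, Theorem 6.1, reads as follows.

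> *Let $S$ be any finite set of primes. For all but finitely many admissible exceptional $\chi$ unramified outside $S$, the linear form (1) in $\omega$ is non-zero, and so is $\rho(y_\chi)$.*

Thus in the setting of [IS], with $S$ prime to $N$, the function $L_p(f/K,\chi,s)$ has a simple zero at $k/2$ for almost all ring class characters unramified outside $S$. The finiteness of $S$ cannot be dropped (Remark 6.3). For $F\ne\mathbb Q$ we need the primes of $S$ to have local degree one and distinct residue characteristics, different from $p$. We do not decide non-vanishing for an individual character, such as the trivial one.

In weight two, formulas of type (1) are due to Bertolini and Darmon [BD]. They were extended to ramified $p$ in [LP1] and to totally real fields in [BG], [Mo]. In higher weight, Masdeu [Ma] and Longo and Pati [LP2] treated non-central points and certain twists, keeping $F=\mathbb Q$, $p$ inert and the above hypothesis on $N$. Non-vanishing theorems for higher weight Heegner classes were proved by Howard [Ho] and, for split $p$ prime to the level, by Castella and Hsieh [CH] and Burungale [Bu]. As in the work of Vatsal [Vat] and Cornut–Vatsal [CV], the conductor there varies at a single prime. We know of no earlier non-vanishing theorem for the derivative (1) in weight greater than two.

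The proof in [IS] computes Frobenius on a semistable model. We argue differently. In section 2 we let the support of a cycle move and show that its Abel–Jacobi image is a locally analytic primitive of $\omega$. This combines the splitting of [IS, Lemma 2.1] with a theorem of Shimizu, in the spirit of [Be]. In section 4 we compare this primitive with the Coleman integral. The discrepancy is a classical automorphic form, and it vanishes because the Steinberg representation has no vector fixed by a non-split torus. The idea of regarding $p$-adic logarithms as automorphic functions is taken from [LZZ].

In section 6 we follow Vatsal's strategy of combining Galois conjugation with Ratner's theorem. It requires a density statement at several primes simultaneously, which is proved in the appendix.

**Notation.** A hat denotes finite adèles, and superscripts omit places. We fix a finite extension $E/\mathbb Q_p$, enlarged when necessary, and an embedding $\sigma:F\to E$ inducing $\mathfrak p$. We extend $\sigma$ to $K_{\mathfrak p}$. Let $L$ be the completed maximal unramified extension of $E$. For an $E$-linear representation or local system over $L$, $D(\cdot)$ is the direct factor of $D_{\rm dR}(\cdot)$ on which the two actions of $E$ agree. We identify $\mathbb C_p$ with $\mathbb C$.

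## 2. The Abel–Jacobi map on a curve as a primitive

The varieties and local systems in this section are over $L$ and descend to a finite extension of $\mathbb Q_p$. We use the following results.

**(F1)** A local system on a smooth variety is de Rham if its stalk at one closed point of each component is. On de Rham local systems, $D$ is a strictly exact tensor functor to filtered bundles with connection satisfying Griffiths transversality. It commutes with pull-back [LZ, Theorem 3.9].

**(F2)** The étale cohomology of a de Rham local system $\mathbb V$ on a smooth variety $X$ is de Rham [DLLZ, Theorem 1.1]. If $X$ is proper, there is a filtered isomorphism $D(H^i(\overline X,\mathbb V))\cong H^i_{\rm dR}(X,D(\mathbb V))$, and the Hodge–de Rham spectral sequence degenerates [Sch, Theorem 8.4]. The isomorphism comes from maps of complexes natural in $\mathbb V$, so it respects connecting homomorphisms.

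**(F3)** Near a rational point, a de Rham local system $\mathbb V$ becomes horizontally semistable over a finite extension $L'$ [Shi]. In particular there is a $(\varphi,N)$-module whose scalar extension to $L'$ is the full space of horizontal sections of $D_{\rm dR}(\mathbb V)$ on that neighbourhood. By functoriality of the period rings, evaluation at any point $y$ of the neighbourhood identifies this module with $D_{\rm pst}(\mathbb V_y)$.

Let $X$ be a smooth projective curve and $\mathbb W$ a de Rham local system with $H^0(\overline X,\mathbb W)=0$. Put $H=H^1(\overline X,\mathbb W)$ and $\mathcal W=D(\mathbb W)$. Let $b$ be maximal with $\mathrm{Fil}^b\mathcal W\neq0$. By (F2),
$$M(X):=H^0(X,\mathrm{Fil}^b\mathcal W\otimes\Omega^1)\ \cong\ \mathrm{Fil}^{b+1}D(H),\qquad\omega\mapsto[\omega].\tag{2}$$

The Hochschild–Serre spectral sequence gives $\mathrm{Ext}^1_X(H,\mathbb W)=\mathrm{End}_{G_L}(H)$. Hence there is an extension
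$$0\to\mathbb W\to\mathbb E\to H\to0,$$
unique up to unique isomorphism, whose connecting map $H\to H^1(\overline X,\mathbb W)$ is the identity.

**Lemma 2.1.** *For $x\in X(L)$ the dual of the stalk of this extension is, up to a universal sign, the Gysin sequence*
$$0\to H^1(\overline X,\mathbb W^\vee(1))\to H^1(\overline X-x,\mathbb W^\vee(1))\to\mathbb W_x^\vee\to0.\tag{3}$$
*The local system $\mathbb E$ is de Rham.*

*Proof.* An element of $\mathbb E_x$ above $h\in H$ determines a $\mathbb W$-torsor on $\overline X$, namely the preimage of $h$, together with a trivialisation at $x$. This defines a map $\mathbb E_x\to H^1_c(\overline X-x,\mathbb W)$ of extensions of $H$ by $\mathbb W_x$, which is necessarily bijective. Poincaré duality gives (3). The last assertion follows from (F2) and (F1). □

**Assumption 2.2.** There is $\lambda\in\mathbb Q$ such that $D_{\rm pst}(\mathbb W_x)$ has the single slope $\lambda$ for all $x\in X(L)$. The slopes of $D_{\rm pst}(H)$ are $\lambda+1$ and $\lambda$, and $N$ is an isomorphism between these two components.

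Let $\mathsf D=D_{\rm pst}(\mathbb E_x)$. Under this assumption $\mathsf D_{\lambda+1}\oplus N\mathsf D_{\lambda+1}$ is the unique $(\varphi,N)$-stable complement of $D_{\rm pst}(\mathbb W_x)$. It is stable under $E$ and $G_L$. With $\mathcal E=D(\mathbb E)$, it therefore defines a section $s_x:D(H)\to\mathcal E_x$.

Since $\mathrm{Fil}^{b+1}\mathcal W=0$, the class of $\omega\in M(X)$ lifts to a unique global section $\tilde\omega$ of $\mathrm{Fil}^{b+1}\mathcal E$. Put
$$A_\omega(x)=\tilde\omega(x)-s_x[\omega]\in\mathcal W_x.$$

**Definition 2.3.** A *cycle* is a linear combination of pairs $(x,\xi)$, where $x\in X(L)$ and $\xi\in D(\mathbb V)$ for a Galois-stable line $\mathbb V\subset\mathbb W_x^\vee$. Pull (3) back to $\mathbb V$, with the sign given by $\mathbb E_x^\vee$, and apply $D$. Let $s^\varphi$ be the $(\varphi,N)$-splitting of the resulting extension and $s^F$ a filtered splitting. The *$p$-adic Abel–Jacobi map* is
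$$\rho(x,\xi)(\omega)=\langle s^\varphi(\xi)-s^F(\xi),[\omega]\rangle .$$

This is the Bloch–Kato logarithm of the extension class. It is the map used in [IS, sections 2 and 7].

**Proposition 2.4.** *(a) $\rho(x,\xi)(\omega)=\xi(A_\omega(x))$.*

*(b) $A_\omega$ is locally analytic on $X(L)$ and $\nabla A_\omega=\omega$.*

*(c) The formation of $A_\omega$ commutes with finite étale pull-back between pairs $(X,\mathbb W)$ satisfying our assumptions.*

*Proof.* (a) The linear form $s^\varphi(\xi)$ on $\mathcal E_x$ extends $\xi$ and kills the image of $s_x$. The form $s^F(\xi)$ lies in $\mathrm{Fil}^{-b}$, so it kills $\tilde\omega(x)$. Evaluate their difference on $\tilde\omega(x)$.

(b) By transversality $\nabla\tilde\omega\in M(X)$. Its class is the image of $[\omega]$ under the connecting map of $\mathcal E$, which is the comparison isomorphism by (F2). So $\nabla\tilde\omega=\omega$ by (2).

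Now apply (F3) to $\mathbb E$ near $x$, and form $\mathsf D_{\lambda+1}\oplus N\mathsf D_{\lambda+1}$ in the resulting module. This gives a horizontal complement to $\mathcal W$ in $\mathcal E$ whose fibre at each nearby $y$ is the image of $s_y$. Hence $y\mapsto s_y[\omega]$ is analytic and horizontal near $x$.

(c) The objects $\mathbb E$, $\tilde\omega$ and $\mathsf D_{\lambda+1}\oplus N\mathsf D_{\lambda+1}$ are all functorial. □

## 3. Local systems and modular forms on Shimura curves

Let $B/F$ be a totally definite quaternion algebra with $B_{\mathfrak p}=M_2(F_{\mathfrak p})$. Let $\mathcal B$ be obtained from it by changing the invariants at $\mathfrak p$ and at one real place. Choose integers $n_\tau\ge0$, for $\tau:F\to E$, and an integer $w$, all of the same parity. Put
$$W=\bigotimes_\tau \mathrm{Sym}^{n_\tau}\otimes{\det}^{(w-n_\tau)/2}=\mathrm{Sym}^n\otimes W',\qquad n=n_\sigma .$$
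If all $n_\tau$ vanish we take $w=0$. For small compact open $U\subset\widehat{\mathcal B}^\times$, the representation $W$ defines a local system $\mathbb W$ on the Shimura curve $X_U$, which we consider over $L$.

The Čerednik–Drinfeld theorem ([BC], [BZ], [Var]) provides, with the canonical models normalised accordingly, a Hecke equivariant isomorphism of towers
$$X_U^{\rm an}\cong B^\times\backslash\big(\mathcal M_{U_{\mathfrak p}}\times\widehat B^{\mathfrak p,\times}/U^{\mathfrak p}\big).$$
Here $\mathcal M_{U_{\mathfrak p}}$ is Drinfeld's tower. From now on $U_{\mathfrak p}$ is maximal compact, so that
$$X_U^{\rm an}\cong B^\times\backslash\big(\mathcal H_L\times\widehat B^\times/G^0U^{\mathfrak p}\big).$$
In this formula $\mathcal H=\mathbb P^1_E-\mathbb P^1(F_{\mathfrak p})$, and $G^0\subset B_{\mathfrak p}^\times$ consists of the elements with unit determinant. We identify $\mathcal B_{\mathfrak p}^\times/U_{\mathfrak p}$ with $B_{\mathfrak p}^\times/G^0$ by the valuation of the reduced norm. Let $e(z)$ be the column vector with entries $z,1$.

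**Lemma 3.1.** *The local system $\mathbb W$ is de Rham, and its stalks have a single slope $\lambda$. The pull-back of $\mathcal W$ to $\mathcal H_L\times\widehat B^\times/G^0$ is $\mathcal O\otimes W$ with the trivial connection. On the factor $W$, the group $B^\times$ acts by the given representation and the Hecke operators act trivially. For $0\le i\le n$, the step $\mathrm{Fil}^{b-i}$ consists of the multiples of $e(z)^{n-i}$.*

*Proof* (compare [IS, section 5]). It suffices to treat, on the tower, the standard representation attached to each $\tau$. If $\tau$ does not induce $\mathfrak p$, multiplication by the $\tau$-component of $g\in\widehat B^\times$ trivialises the local system, with the stated actions.

If $\tau$ induces $\mathfrak p$, two copies of the local system make up the $\tau$-part of the rational Tate module of the universal special formal module. The de Rham realisation of this Tate module is $\mathcal O\otimes\mathbf N$, where $\mathbf N$ is the isoclinic isocrystal of the framing object ([RZ, Proposition 5.15], [Fa, section 5]). Hecke operators preserve the framing, and $GL_2(F_{\mathfrak p})$ acts on $\mathbf N$ through copies of the standard representations. As $F_{\mathfrak p}$ acts on the Lie algebra through $\sigma$, the filtration has a single jump for $\tau\ne\sigma$. For $\tau=\sigma$ it is given by the period map, that is, by the line spanned by $e(z)$. □

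Let $M$ be the $E$-vector space of functions
$$\omega:\widehat B^\times\to\Omega^1(\mathcal H)\,e(z)^n\otimes W'$$
which are right invariant under some $G^0U^{\mathfrak p}$ and satisfy $\omega(\gamma g)=\gamma\,\omega(g)$ for $\gamma\in B^\times$. The group $\widehat B^\times$ acts on $M$ by right translation, and $M^U\otimes_EL=M(X_U)$.

**Lemma 3.2.** *Assumption 2.2 holds. The space $M\otimes\overline E$ is the direct sum, with multiplicity one, of the finite parts $\pi$ of those infinite-dimensional automorphic representations of $\mathcal B^\times$ which have cohomology with coefficients in $W$ and are trivial on $U_{\mathfrak p}$.*

*Proof.* By [Ca], $\varinjlim_U H\otimes\overline E=\bigoplus\pi\otimes V_\pi$, where $V_\pi$ is the two-dimensional Galois representation attached to $\pi$. The transfer of $\pi_{\mathfrak p}$ to $GL_2$ is special. By local-global compatibility at $\mathfrak p$ [SaT], $N\neq0$ on $D_{\rm pst}(V_\pi)$. So its slopes are $\lambda_\pi+1$ and $\lambda_\pi$ for some $\lambda_\pi$, and $N$ maps one component onto the other.

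The pairing $W\otimes W\to\bigotimes_\tau\det^w$ gives a pairing of $\mathbb W$ into a rank one local system of slope $2\lambda$ and Hodge jump $2b-n$. As $\pi$ is the twist of $\pi^\vee$ by its central character, Poincaré duality pairs $V_\pi$ perfectly with itself into a character of slope $2\lambda+1$ and Hodge jump $2b-n+1$. Hence $\lambda_\pi=\lambda$.

By Lemma 3.1, $\nabla$ is an isomorphism between consecutive non-zero graded pieces of $\mathcal W$. So the only jumps of $D(H)$ are $b-n$ and $b+1$. By the duality each occurs once in $D(V_\pi)$. Now use (2). □

We fix such a $\pi$, with space $M_\pi\subset M$. The group $B_{\mathfrak p}^\times$ acts on $M_\pi$ by $\epsilon\circ\det$ with $\epsilon$ unramified, and the corresponding Hilbert eigenform has component $\mathrm{St}\otimes\epsilon$ at $\mathfrak p$. A ramified twist of the Steinberg representation is reduced to this case by twisting $\pi$ by a Hecke character of finite order and $\chi$ by its inverse.

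If $\dim W>1$, then $H^0(\overline X_U,\mathbb W)=0$ and section 2 applies. If $W$ is trivial, we interpret a point $x$ as the divisor class $x-\kappa$, where $\kappa$ is the canonical class of its component scaled to degree one. We then let $A_\omega(x)$ be the logarithm of this class along $\omega$, and Proposition 2.4 is classical.

In either case we obtain functions $A_\omega:\mathcal H(L)\times\widehat B^\times\to W_L$, locally analytic in $z$, such that
$$A_\omega(\gamma z,\gamma g)=\gamma A_\omega(z,g),\qquad A_{h\omega}(z,g)=A_\omega(z,gh),\qquad dA_\omega(\cdot,g)=\omega(g)\tag{4}$$
for $\gamma\in B^\times$ and $h\in\widehat B^\times$.

## 4. Heegner cycles and line integrals

Fix an embedding $K\subset B$. Let $z_0,\bar z_0\in\mathcal H(K_{\mathfrak p})$ be the fixed points of $K^\times$, labelled so that $a\in K_{\mathfrak p}$ acts on $e(z_0)$ by the scalar $a$. Let $\xi\in W^\vee$ be an eigenvector, say $\xi\circ a=\alpha(a)\xi$ for $a\in K^\times$. Each eigencharacter $\alpha$ has multiplicity one.

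For $t\in\widehat K^\times$, the point $x=[z_0,t]$ is fixed by the Hecke action of $K^\times$, so it is a CM point (cf. [BD, section 5]). The resulting action of $K^\times$ on $\mathbb W_x$ commutes with the Galois group. By Lemma 3.1 it induces the given action on $\mathcal W_x=W_L$. Therefore $\xi$ spans the realisation of a Galois-stable line, and $([z_0,t],\xi)$ is a cycle. The same holds for $\bar z_0$.

These are the *Heegner cycles*. Their étale Abel–Jacobi classes are defined over number fields. For $F=\mathbb Q$ the eigenlines are those spanned by the classes of the generalised Heegner cycles in the fibres of a Kuga–Sato variety.

Next we recall boundary distributions. Let $\eta\in\Omega^1(\mathcal H)$ and let $h$ be a locally analytic function on $\mathbb P^1(F_{\mathfrak p})$. Cover $\mathbb P^1(F_{\mathfrak p})$ by small disjoint discs on which $h$ is analytic. Define $\int h\,d\mu_\eta$ as the sum of the residues of $h\eta$ along their boundary annuli. This construction is $GL_2(F_{\mathfrak p})$-equivariant, and the residue theorem gives
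$$\int d\mu_\eta=0,\qquad \eta=\Big(\int\frac{d\mu_\eta(x)}{z-x}\Big)dz .$$
Consequently the Coleman integral
$$\int_{z_2}^{z_1}\eta=\int\log\frac{x-z_1}{x-z_2}\,d\mu_\eta(x)\tag{5}$$
is equivariant and locally analytic, with differential $\eta(z_1)-\eta(z_2)$. We use it only for conjugate points, where the branch of the logarithm is irrelevant.

**Lemma 4.1.** *Let $\omega\mapsto\Delta_\omega$ be an $E$-linear map from $M_\pi$ to locally constant functions $\widehat B^\times\to W_L$. Suppose that*
$$\Delta_\omega(\gamma gh)=\gamma\Delta_{h\omega}(g)\qquad(\gamma\in B^\times,\ h\in K_{\mathfrak p}^\times\times\widehat B^{\mathfrak p,\times}).$$
*Then $\Delta=0$.*

*Proof.* Each $\Delta_\omega$ has a central character, and $B^\times\widehat F^\times\backslash\widehat B^\times$ is compact. So $\Delta_\omega$ is right invariant under an open subgroup. It is thus a classical automorphic form of weight $W$ on $B^\times$.

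By the Jacquet–Langlands correspondence and strong multiplicity one, $\Delta_\omega$ lies in the transfer of $\pi$ to $B^\times$, whose component at $\mathfrak p$ is $\mathrm{St}\otimes\epsilon$. The torus $K_{\mathfrak p}^\times$ acts on $\Delta_\omega$ by $\epsilon\circ\det$. A non-zero $\Delta_\omega$ would therefore give a non-zero $K_{\mathfrak p}^\times$-fixed vector in
$$\mathrm{St}=C^\infty(\mathbb P^1(F_{\mathfrak p}))/\text{constants}.$$
There is none, since the compact group $K_{\mathfrak p}^\times/F_{\mathfrak p}^\times$ acts simply transitively on $\mathbb P^1(F_{\mathfrak p})$. □

**Proposition 4.2.** *For $\omega\in M_\pi$ and $g\in\widehat B^\times$,*
$$A_\omega(g_{\mathfrak p}z_0,g)-A_\omega(g_{\mathfrak p}\bar z_0,g)=\int_{g_{\mathfrak p}\bar z_0}^{g_{\mathfrak p}z_0}\omega(g).$$
*Moreover, both terms on the left lie in the $E$-vector space $W$.*

*Proof.* By (4) and (5), the difference of the two sides is locally constant in $g$ and has the equivariance required in Lemma 4.1. Hence it vanishes.

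Let $\mathrm{Fr}$ be the Frobenius of $L/E$. Near a point of $\mathcal H(E)$, the function $A_\omega(\cdot,g)$ is a constant plus a power series over $E$. So $g\mapsto(\mathrm{Fr}-1)A_\omega(g_{\mathfrak p}z_0,g)$ is locally constant, and it vanishes by the same lemma. The same applies to $\bar z_0$. □

## 5. Derivatives at exceptional characters

Write $\oint dt$ for the mean value of a function on $\widehat K^\times/K^\times$ which is invariant under an open subgroup. This is a finite average.

**Definition 5.1.** A locally constant character $\chi:\widehat K^\times\to\overline E^\times$ is *critical* if its restriction to $\widehat F^\times$ is inverse to the central character of $\pi$, and its restriction to $K^\times$ is $\alpha^{-1}$ for some pair $(\xi,\alpha)$ as in section 4. It is *exceptional* if moreover $\chi(a)\epsilon(a\bar a)=1$ for all $a\in K_{\mathfrak p}^\times$. In that case we put, at any sufficiently small level,
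$$y_\chi=\oint\chi(t)\,([z_0,t],\xi)\,dt,\qquad \bar y_\chi=\oint\chi(t)\,([\bar z_0,t],\xi)\,dt .$$

Let $T_v$ be the maximal compact subgroup of $K_v^\times/F_v^\times$. The map from $\prod_vT_v$ to $\mathcal C=\widehat K^\times/K^\times\widehat F^\times$ has finite kernel and cokernel. Hence there is a unique continuous homomorphism $\mathrm{Log}:\mathcal C\to E$ which kills $T_v$ for $v\ne\mathfrak p$ and equals $\log(\bar a/a)$ on $K_{\mathfrak p}^\times$. For small $s$ put $\langle t\rangle^s=\exp(s\,\mathrm{Log}\,t)$.

For $\omega\in M_\pi$ and critical $\chi$, the anticyclotomic $p$-adic $L$-function in the direction $\sigma$ is
$$L_p(\omega,\chi,s)=\oint\int_{K_{\mathfrak p}^\times/F_{\mathfrak p}^\times}\chi(ta)\,\epsilon(a\bar a)\,\langle ta\rangle^s\,d\mu_{\xi\omega(t)}(t_{\mathfrak p}a\infty)\,dt .\tag{6}$$
The transformation laws of $\omega$ and $\xi$ show that the inner integral is invariant under $K^\times$, under $K_{\mathfrak p}^\times$, and under an open subgroup of $\widehat K^{\mathfrak p,\times}$.

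This is the construction of [BDIS] in adelic form. For non-exceptional $\chi$, the value at $s=0$ is the toric period, as in Waldspurger's formula, of the classical form on $B^\times$ given by the residues of $\omega$. For $F=\mathbb Q$ these residues determine $\omega$ [dS]. In general that is a non-criticality condition, which we do not need.

**Theorem 5.2.** *For every $\omega\in M_\pi$ and every exceptional $\chi$,*
$$L_p(\omega,\chi,0)=0,\qquad L_p'(\omega,\chi,0)=\rho(y_\chi-\bar y_\chi)(\omega).$$

*Proof.* We may compute all means with representatives satisfying $t_{\mathfrak p}=1$. The point $\infty$ is the line through $e(z_0)-e(\bar z_0)$. So $x=a\infty$ is the line through $a\,e(z_0)-\bar a\,e(\bar z_0)$, which gives $(x-z_0)/(x-\bar z_0)=\bar a/a$. The inner integral in (6) is therefore
$$\chi(t)\langle t\rangle^s\int\exp\Big(s\log\frac{x-z_0}{x-\bar z_0}\Big)d\mu_{\xi\omega(t)}(x).$$
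It vanishes at $s=0$. By (5) and Proposition 4.2, its derivative there is
$$\chi(t)\int_{\bar z_0}^{z_0}\xi\omega(t)=\chi(t)\,\xi\big(A_\omega(z_0,t)-A_\omega(\bar z_0,t)\big).$$
Apply Proposition 2.4(a) and take the mean. □

**Remark 5.3.** In the situation of [IS] we have $w=0$, $n=2m$, $\chi=1$ and $\xi=P_\Psi^m$. The Heegner cycle used there at $\bar z_0$ has class $P_{\bar\Psi}^m=(-1)^m\xi$. So $y_\chi-\bar y_\chi$ is the mean of the cycles $y_P^{(n)}+(-1)^{m+1}y^{(n)}_{w_p(\bar P)}$. Up to the normalisation of the variable $s$, we recover the main theorem of [IS].

## 6. Non-vanishing of the derivatives

The linear forms $\rho(y_\chi)$ and $\rho(\bar y_\chi)$ lie in
$$\mathrm{Hom}_{\widehat K^\times}(M_\pi\otimes\chi,\overline E).\tag{7}$$
We call an exceptional $\chi$ *admissible* if this space is non-zero. By [Tu] and [SaH] its dimension is at most one, and admissibility is the condition that the local root numbers match the invariants of $\mathcal B$ at the finite places. In particular, a non-zero element of (7) is non-zero on every test vector, such as those of [GP].

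**Theorem 6.1.** *Let $S$ be a finite set of primes of $F$ with $F_v=\mathbb Q_{\ell_v}$, the $\ell_v$ being distinct and different from $p$. Let $\chi_0$ be exceptional and let $(c,c')\in E^2$ be non-zero. Let $\nu$ run through the finite order characters of $\mathcal C/K_{\mathfrak p}^\times$ unramified outside $S$ for which $\chi=\chi_0\nu$ is admissible. Then, with finitely many exceptions,*
$$\rho(c\,y_\chi+c'\bar y_\chi)\neq0\quad\text{on }M_\pi .$$
*In particular $L_p'(\cdot,\chi,0)\ne0$ and $\rho(y_\chi)\ne0$ for all but finitely many of these $\chi$.*

For $F=\mathbb Q$, the exceptional characters unramified outside a given finite set form finitely many such families, one for each $\alpha$ that occurs. This gives the statement in the introduction.

For $\omega\in M_\pi$ and $g\in\widehat B^\times$ put
$$\Phi_\omega(g)=\xi\Big(g_p^{-1}\big(c\,A_\omega(g_{\mathfrak p}z_0,g)+c'A_\omega(g_{\mathfrak p}\bar z_0,g)\big)\Big).$$
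This function is continuous and left $B^\times$-invariant, and it is $E$-valued by Proposition 4.2. The map $\omega\mapsto\Phi_\omega$ is equivariant away from $p$. With $\hat\chi(t)=\chi(t)\alpha(t_p)$ we have
$$\rho(c\,y_\chi+c'\bar y_\chi)(\omega)=\oint\hat\chi(t)\Phi_\omega(t)\,dt.\tag{8}$$

**Lemma 6.2.** *Suppose that $S\ne\emptyset$ and that $B$ splits at $S$, and let $G=SL_2(F_S)$. If $\omega\ne0$, then $\Phi_\omega$ does not vanish identically on $\widehat K^\times G$.*

*Proof.* We first show that $\Phi_\omega\ne0$. Suppose the contrary, fix $g$, and write $A=A_\omega(\cdot,g)$. The function
$$h\mapsto\xi\big(h^{-1}(cA(h_\sigma z_0)+c'A(h_\sigma\bar z_0))\big)$$
is analytic near $g_p$ in $(B\otimes_{\mathbb Q}E)^\times=\prod_\tau GL_2(E)$. It vanishes near $g_p$ on the $\mathbb Q_p$-form $B_p^\times$, hence on a whole neighbourhood of $g_p$.

Write $\xi=\xi_\sigma\otimes\xi'$. As the components $h_\tau$ with $\tau\ne\sigma$ vary, the translates of $\xi'$ span the dual of $W'$. Put $z_1=h_\sigma z_0$ and $z_2=h_\sigma\bar z_0$. For a fixed $j$ with $0\le j\le n$, the form $\xi_\sigma\circ h_\sigma^{-1}$ is a non-zero multiple of
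$$\xi_{z_1,z_2}:\ e(z)^n\mapsto(z-z_1)^j(z-z_2)^{n-j}.$$
So the $W'$-valued function $I=\xi_{z_1,z_2}(cA(z_1)+c'A(z_2))$ vanishes on an open subset of $E^2$.

Write $\omega(g)=e(z)^n\otimes f(z)\,dz$. The form $\partial_{z_1}^i\xi_{z_1,z_2}$ kills $e(z_1)^n$ for $i<j$ and is zero for $i>j$. Hence
$$0=\partial_{z_1}^{j+1}I=c\,(-1)^jj!\,(z_1-z_2)^{n-j}f(z_1).$$
There is a symmetric identity for $c'$. Thus $f$ vanishes on an open set, and so on the connected space $\mathcal H$. As $g$ was arbitrary, $\omega=0$, a contradiction.

Now suppose that $\Phi_\omega$ vanishes on $\widehat K^\times G$. Let $\eta_K$ be the quadratic character of $K/F$. By strong approximation, $B^\times\widehat K^\times G$ is dense in the kernel of $\eta_K\circ\mathrm{Nrd}$. So $\Phi_\omega$ is supported on the other coset. The Hecke operator at a good inert prime exchanges the two cosets, so its eigenvalue is zero. By strong multiplicity one $\pi\cong\pi\otimes\eta_K$. This is impossible, because a special representation has no non-trivial self-twist and $\eta_{K,\mathfrak p}\ne1$. □

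*Proof of Theorem 6.1.* Suppose that the linear form vanishes for infinitely many distinct characters $\nu_j$. We pass to subsequences freely.

*Step 1: reductions.* We may assume that the restriction of $\nu_j$ to $\prod_{v\notin S}T_v$ is constant, and that for $v\in S$ the restriction to $T_v$ is either constant or of order tending to infinity. Remove the primes with constant restriction from $S$. Some prime remains, since the $\nu_j$ are distinct. At each remaining $v$, admissibility forces $\pi_v$ to be infinite-dimensional, so $B_v$ is split.

Let $\mathcal G=\mathcal C/\prod_{v\notin S}T_v$. Its torsion subgroup $\mathcal G_0$ is finite, and we fix an isomorphism $\mathcal G/\mathcal G_0\cong\mathbb Z_S:=\prod_{v\in S}\mathbb Z_{\ell_v}$. After passing to a subsequence and absorbing its first term into $\chi_0$, we may assume that $\chi_0$ is admissible and that the $\nu_j$ are characters of $\mathbb Z_S$. Their orders $d_j$ tend to $0$ in $\mathbb Z_S$.

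Let $\tau_1=1,\dots,\tau_r\in\widehat K^\times$ represent $\mathcal G_0$. Their $S$-components are distinct modulo $K^\times F_S^\times$. Indeed, suppose that $t\in\widehat K^{S,\times}$ has finite order in $\mathcal G$. Then a power of $t$ equals $\gamma u$ modulo $\widehat F^\times$, with $\gamma\in K^\times$ and $u\in\prod_{v\notin S}T_v$. The $S$-component shows that $\gamma\in F^\times$. So $t\in\prod_{v\notin S}T_v$, and $t$ is trivial in $\mathcal G$.

Enlarge $E$ so that it contains the values of $\chi_0$ and its residue cardinality satisfies $q\equiv1\pmod{\prod\ell_v^2}$. Let $e_0>1$ be the part of $q-1$ supported on the $\ell_v$. Then $q$ topologically generates $1+e_0\mathbb Z_S$. Hence the characters $\nu_j^a$ with $a\equiv1\pmod{e_0}$ are conjugate over $E$.

*Step 2: choice of a vector.* Write $K=F(\theta)$ with $\theta^2=d\in F$. Identify $B_S$ with $M_2(F_S)$ so that $\theta=\begin{pmatrix}0&1\\ d&0\end{pmatrix}$, and put $u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$.

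The map $K_S^\times/F_S^\times\to\mathbb Z_S$ is a local isomorphism. So for large $j$, the element $d_j/e_0$ is the image of some $t_j=1+s_j\theta$ with $s_j\in F_S^\times$ and $s_j\to0$. We may assume that $s_j=s_0a_j^2$ with $s_0$ fixed, and that $\zeta=\nu_j(t_j)$ is a fixed primitive $e_0$-th root of unity. For $g_j=\mathrm{diag}(a_j,a_j^{-1})$ we have
$$g_j^{-1}t_jg_j=\begin{pmatrix}1&s_0\\ ds_0a_j^4&1\end{pmatrix}\longrightarrow u(s_0).\tag{9}$$

Since $\chi_0$ is admissible, the preimage of $\prod_{v\notin S}T_v$ in $\widehat K^{S,\times}$ has a non-zero $\chi_0^{-1}$-eigenspace in $M_\pi$. This space is $\pi_S$-isotypic. In the Kirillov model of $\pi_S$, the element $u(s_0)$ acts on $C_c^\infty(F_S^\times)$ as multiplication by an additive character, which takes the value $\zeta^{-1}$ on a non-empty open set. As $\zeta\in E$, the eigenspace contains some $\omega\ne0$ with $u(s_0)\omega=\zeta^{-1}\omega$.

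*Step 3: a linear relation.* The function
$$h_j(t)=\sum_{i=1}^r\hat\chi_0(\tau_it)\,\Phi_\omega(\tau_itg_j)$$
on $\widehat K^\times$ factors through a locally constant $E$-valued function on $\mathbb Z_S$. By (9), $h_j(tt_j)=\zeta^{-1}h_j(t)$ for large $j$. So $\oint\nu h_j=0$ for every character $\nu$ of $\mathbb Z_S$ with $\nu(t_j)\ne\zeta$.

The remaining characters are the $\nu_j^a$ with $a\equiv1\pmod{e_0}$. By (8) applied to $g_j\omega$ we have $\oint\nu_jh_j=0$, and by Galois conjugation the same holds for all these $\nu_j^a$. Thus $h_j=0$ for large $j$.

*Step 4: conclusion.* Fix $\tau\in\widehat K^\times$ and apply Proposition 7.1 to the $S$-components of $\tau\tau_1,\dots,\tau\tau_r$, with $\Gamma$ of arbitrarily small level. Since $\Phi_\omega$ is continuous and left $B^\times$-invariant, the relations $h_j=0$ give
$$\sum_i\hat\chi_0(\tau_i)\,\Phi_\omega(\tau\tau_ix_i)=0\qquad\text{for all }x_1,\dots,x_r\in G.$$
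Varying $x_1$ alone, we see that $\Phi_\omega$ is constant on $\tau G$. Right translation by $u(s_0)$ multiplies it by $\zeta^{-1}\ne1$, so the constant is zero. As $\tau$ was arbitrary, this contradicts Lemma 6.2. □

**Remark 6.3.** The theorem is false if the ramification of $\nu$ is unrestricted. In the setting of [IS], let $\psi$ be a quadratic Dirichlet character which is locally trivial at the primes dividing $N$. Then $\chi=\psi\circ N_{K/\mathbb Q}$ is exceptional and admissible.

Let $J\in B^\times$ induce complex conjugation on $K$. It exchanges $z_0$ and $\bar z_0$, and $\xi\circ J=(-1)^m\xi$. Hence $L_p'(J\omega,\chi,0)=(-1)^{m+1}L_p'(\omega,\chi,0)$. On the other hand, by [Pr, Theorem 4] the normaliser of a torus acts on a local invariant linear form through the local root number times the Hasse invariant. So $J$ acts on the line (7) by a fixed sign times $\varepsilon(f\otimes\psi)=\psi(-1)\varepsilon(f)$. The derivative therefore vanishes for all such $\psi$ of one parity.

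## 7. Appendix: Torus orbits in products of $S$-arithmetic quotients

We keep $S\ne\emptyset$, $G$, $\theta$ and $u(x)$ as in section 6, and put $\mathcal N=u(F_S)$. A superscript $1$ denotes elements of norm one. Let $\Gamma$ be the intersection of $B^1$ with a compact open subgroup of $\widehat B^{S,\times}$. It is a cocompact lattice in $G$. Let $g_n=\mathrm{diag}(a_n,a_n^{-1})$, where $a_n\in F_S^\times$ tends to $0$ in $F_S$.

For a single prime, results of the following kind are due to Cornut and Vatsal [CV]. The second half of our proof is an instance of the linearisation method of Dani and Margulis [DM].

**Proposition 7.1.** *Let $\tau_1,\dots,\tau_r\in K_S^\times$ be distinct modulo $K^\times F_S^\times$. For every $n_0$, the points $(\Gamma\tau_itg_n)_i$ with $t\in K_S^1$ and $n\ge n_0$ are dense in $Y=\prod_i\Gamma\backslash\tau_iG$.*

Let $\mathcal N$ act diagonally on $Y$. Ratner's theorem ([Ra, Theorem 2]; see also [To]) says that every orbit closure $\overline{y\mathcal N}$ equals $yQ$ for a closed subgroup $Q\subset G^r$ containing $\mathcal N$.

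**Lemma 7.2.** *If the $\mathcal N$-orbit of $y=(\Gamma x_i)_i$ is not dense, then $x_i^{-1}\beta x_j\in F_S^\times\mathcal N$ for some $i\ne j$ and $\beta\in B^\times$.*

*Proof.* The stabiliser $\Lambda$ of $y$ in $Q$ is cocompact in $Q$. Write its elements as $(x_i^{-1}\gamma_ix_i)_i$ with $\gamma_i\in\Gamma$.

For each $i$, the $\gamma_i$ which occur are Zariski dense in $B^1$. Otherwise, $B$ being a division algebra, a subgroup of finite index would lie in a torus. By cocompactness the $\mathcal N_v$-conjugates of a non-zero semisimple trace-zero matrix would then be bounded, which is false. So the projection of $Q$ to each factor $SL_2(F_v)$ contains $\mathcal N_v$ and a different conjugate of it, and is therefore surjective.

Since $G^r$ is perfect and $Q\ne G^r$, the image of $Q$ in the product of the simple groups $PSL_2(F_v)$ is proper. By Goursat's lemma, its projection to some pair of factors is the graph of an isomorphism. As $Q$ contains each $\mathcal N_v$, these factors are $(i,v)$ and $(j,v)$ for a single $v$. Every automorphism of $PSL_2(\mathbb Q_\ell)$ is a conjugation by $GL_2(\mathbb Q_\ell)$. Hence $\gamma_j=\pm\beta^{-1}\gamma_i\beta$ on $\Lambda$ for some $\beta\in B_v^\times$. The $\gamma_i$ span $B$, so by Skolem–Noether we may take $\beta\in B^\times$.

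Put $z=x_i^{-1}\beta x_j\in GL_2(F_S)$. The map $q\mapsto q_i^{-1}zq_j$ on $Q$ is left $\Lambda$-invariant up to sign, hence bounded. On $\mathcal N$ it is polynomial, hence constant. So $z$ centralises $\mathcal N$, that is, $z\in F_S^\times\mathcal N$. □

*Proof of Proposition 7.1.* Put $t(s)=(1+s\theta)/(1-s\theta)$ for $s$ in a product $O=\prod O_v\subset F_S$ of balls around $0$ on which $|ds^2|_v<1$. Give $O$ volume one. Let $Y'$ be the intersection over $n_0$ of the closures of the sets in the statement. It is $\mathcal N$-stable, because $g_n^{-1}t(a_n^2x/2)g_n\to u(x)$. So it suffices to find one point of $Y'$ with dense $\mathcal N$-orbit.

Let $m_n$ be the image of the measure on $O$ under $s\mapsto(\Gamma\tau_it(s)g_n)_i$. Let $m$ be a weak limit of a subsequence. It is a probability measure on $Y'$. Fix $i\ne j$, $\beta\in B^\times$ and $R>0$. Let $Z$ be the set of points having representatives with $x_i^{-1}\beta x_j\in F_S^\times u(x)$, where $|x|_v\le R$ for all $v\in S$. By Lemma 7.2, countably many such sets cover the points whose orbit is not dense. So it is enough to prove $m(Z)=0$.

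For a matrix $g$ with invertible trace put $g^\circ=2g/\mathrm{tr}(g)-1$. For $\varepsilon>0$ define norms on trace-zero matrices by
$$\|X\|_v=\max\big(|X_{12}|_v/R,\ |X_{11}|_v/\varepsilon,\ |X_{21}|_v/\varepsilon\big),\qquad\|X\|=\max_{v\in S}\|X\|_v.$$
The points having representatives with $\|(x_i^{-1}\beta x_j)^\circ\|\le1$ form an open set $Z_\varepsilon\supset Z$. For $\gamma\in\Gamma\beta\Gamma/\{\pm1\}$ such that $\delta=\tau_i^{-1}\gamma\tau_j$ has invertible trace, put
$$O_{n,\gamma}(\kappa)=\{s\in O:\ \|g_n^{-1}t(s)^{-1}\delta^\circ t(s)g_n\|\le\kappa\}.$$
Then $m_n(Z_\varepsilon)\le\sum_\gamma\mathrm{vol}\,O_{n,\gamma}(1)$. Fix $\kappa>1$. We prove three claims.

*(a) If $\varepsilon$ is small enough, then for each $n$ the sets $O_{n,\gamma}(\kappa)$ are disjoint.*

If those for $\gamma$ and $\gamma'$ meet, then $\gamma'\gamma^{-1}\in B^1$ is conjugate at $S$ to a scalar multiple of $(1+X')(1+X)^{-1}$, with $\|X\|,\|X'\|\le\kappa$. So $\mathrm{tr}(\gamma'\gamma^{-1})^2$ tends to $4$ in $F_S$, uniformly as $\varepsilon\to0$. Away from $S$ it lies in a fixed compact set of adèles, since $B$ is totally definite. As $F$ is discrete in its adèles, it equals $4$ for small $\varepsilon$. In a division algebra this forces $\gamma'=\pm\gamma$. We fix such an $\varepsilon$.

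*(b) For large $n$, no $O_{n,\gamma}(\kappa)$ is all of $O$.*

Otherwise there are $\gamma_n$, along a subsequence, such that the upper right entry of $t(s)^{-1}\delta_n^\circ t(s)$ is $O(a_n^2)$ for every $s\in O$. At each $v$ these entries span the linear forms on trace-zero matrices, because a matrix with three distinct eigenlines is scalar. So $\delta_n^\circ\to0$.

Since $\det\delta_n$ is constant, the $\gamma_n$ are bounded. They lie in finitely many cosets of $\Gamma$, so they take finitely many values. Thus some $\delta_n$ is scalar. Then $\gamma_n\in K^\times$ and $\tau_i/\tau_j\in K^\times F_S^\times$, contrary to the hypothesis.

*(c) If $O_{n,\gamma}(\kappa)\ne O$, then $\mathrm{vol}\,O_{n,\gamma}(1)\le C\kappa^{-1/4}\,\mathrm{vol}\,O_{n,\gamma}(\kappa)$, with $C=4\max\ell_v$.*

Both sets are products over $S$. So it suffices to prove this at one place $v$ where the factor of $O_{n,\gamma}(\kappa)$ is proper. There the norm in question is $\|P(s)\|_v$ for a matrix polynomial $P$ of degree at most $4$, the denominator $(1-ds^2)^2$ being a unit.

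Let $D_0$ be a maximal ball in $O_v$ on which $\|P\|_v\le\kappa$, and let $D_1\subset O_v$ be the next larger ball. Suppose that $\|P\|_v\le1$ on more than the fraction $4\kappa^{-1/4}$ of $D_1$. Then this holds at five points whose mutual distances exceed $\kappa^{-1/4}$ times the radius of $D_1$. Lagrange interpolation gives $\|P\|_v\le\kappa$ on $D_1$, contradicting maximality. Since $\mathrm{vol}\,D_1=\ell_v\,\mathrm{vol}\,D_0$, summing over the balls $D_0$ proves (c).

The three claims give $m_n(Z_\varepsilon)\le C\kappa^{-1/4}$ for large $n$. Hence $m(Z)\le m(Z_\varepsilon)\le C\kappa^{-1/4}$. As $\kappa$ was arbitrary, $m(Z)=0$. □

## References

[BC] J.-F. Boutot, H. Carayol, *Uniformisation $p$-adique des courbes de Shimura*, Astérisque 196–197 (1991).

[BD] M. Bertolini, H. Darmon, *Heegner points, $p$-adic $L$-functions, and the Cerednik–Drinfeld uniformization*, Invent. Math. 131 (1998).

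[BDIS] M. Bertolini, H. Darmon, A. Iovita, M. Spieß, *Teitelbaum's exceptional zero conjecture in the anticyclotomic setting*, Amer. J. Math. 124 (2002).

[Be] A. Besser, *Coleman integration using the Tannakian formalism*, Math. Ann. 322 (2002).

[BG] F. Bergunde, L. Gehrmann, *Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods*, Trans. Amer. Math. Soc. 370 (2018).

[Bu] A. Burungale, *On the non-triviality of the $p$-adic Abel–Jacobi image of generalised Heegner cycles modulo $p$*, I and II, arXiv:1410.0300, arXiv:1504.02342.

[BZ] J.-F. Boutot, T. Zink, *The $p$-adic uniformization of Shimura curves*, preprint, Bielefeld (1995).

[Ca] H. Carayol, *Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. ÉNS 19 (1986).

[CH] F. Castella, M.-L. Hsieh, *Heegner cycles and $p$-adic $L$-functions*, Math. Ann. 370 (2018).

[CV] C. Cornut, V. Vatsal, *CM points and quaternion algebras*, Doc. Math. 10 (2005).

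[DLLZ] H. Diao, K.-W. Lan, R. Liu, X. Zhu, *Logarithmic Riemann–Hilbert correspondences for rigid varieties*, J. Amer. Math. Soc. 36 (2023).

[DM] S. G. Dani, G. A. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993).

[dS] E. de Shalit, *Eichler cohomology and periods of modular forms on $p$-adic Schottky groups*, J. reine angew. Math. 400 (1989).

[Fa] G. Faltings, *Crystalline cohomology of semistable curves — the $\mathbb Q_p$-theory*, J. Algebraic Geom. 6 (1997).

[GP] B. Gross, D. Prasad, *Test vectors for linear forms*, Math. Ann. 291 (1991).

[Ho] B. Howard, *Special cohomology classes for modular Galois representations*, J. Number Theory 117 (2006).

[IS] A. Iovita, M. Spieß, *Derivatives of $p$-adic $L$-functions, Heegner cycles and monodromy modules attached to modular forms*, Invent. Math. 154 (2003).

[LP1] M. Longo, M. R. Pati, *Exceptional zero formulae for anticyclotomic $p$-adic $L$-functions of elliptic curves in the ramified case*, arXiv:1707.06019.

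[LP2] M. Longo, M. R. Pati, *Generalized Heegner cycles on Mumford curves*, arXiv:1906.00244.

[LZ] R. Liu, X. Zhu, *Rigidity and a Riemann–Hilbert correspondence for $p$-adic local systems*, Invent. Math. 207 (2017).

[LZZ] Y. Liu, S. Zhang, W. Zhang, *A $p$-adic Waldspurger formula*, Duke Math. J. 167 (2018).

[Ma] M. Masdeu, *CM cycles on Shimura curves, and $p$-adic $L$-functions*, Compos. Math. 148 (2012).

[Mo] S. Molina, *Anticyclotomic $p$-adic $L$-functions and the exceptional zero phenomenon*, arXiv:1509.08617.

[Pr] D. Prasad, *Some applications of seesaw duality to branching laws*, Math. Ann. 304 (1996).

[Ra] M. Ratner, *Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups*, Duke Math. J. 77 (1995).

[RZ] M. Rapoport, T. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Studies 141 (1996).

[SaH] H. Saito, *On Tunnell's formula for characters of $GL(2)$*, Compos. Math. 85 (1993).

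[SaT] T. Saito, *Modular forms and $p$-adic Hodge theory*, Invent. Math. 129 (1997); *Hilbert modular forms and $p$-adic Hodge theory*, Compos. Math. 145 (2009).

[Sch] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013); corrigendum, 4 (2016).

[Shi] K. Shimizu, *A $p$-adic monodromy theorem for de Rham local systems*, Compos. Math. 158 (2022).

[To] G. Tomanov, *Orbits on homogeneous spaces of arithmetic origin and approximations*, Adv. Stud. Pure Math. 26 (2000).

[Tu] J. Tunnell, *Local $\epsilon$-factors and characters of $GL(2)$*, Amer. J. Math. 105 (1983).

[Var] Y. Varshavsky, *$p$-adic uniformization of unitary Shimura varieties II*, J. Differential Geom. 49 (1998).

[Vat] V. Vatsal, *Uniform distribution of Heegner points*, Invent. Math. 148 (2002); *Special values of anticyclotomic $L$-functions*, Duke Math. J. 116 (2003).
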